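# Removing Popular Faces in Deterministic Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A face of a curve arrangement is *popular* if some curve appears more than once on its boundary. De Nooijer et al. studied whether one additional curve can eliminate all popular faces. For $n$ faces of which $k$ are popular, they gave a randomized $2^k n^{O(1)}$-time algorithm and asked for a deterministic parameterized one. We give a deterministic algorithm with running time $2^{O(\sqrt k)}+O(n^3)$, and a kernel with $O(k)$ faces. Both come from linear-size reductions to and from Planar 3-SAT. Hence the exponent can be lowered to $o(\sqrt k)$ if and only if the same is possible for Planar 3-SAT.

## 1 Introduction

A *curve arrangement* $\mathcal A$ is a finite set of curves inside a closed *frame*. Each curve is closed or has both ends on the frame. Arrangements are simple: there are finitely many intersections, all are crossings, and none is a triple point. The crossings cut the curves into *segments*, and the curves cut the inside of the frame into *faces*.

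If two segments of one curve bound the same face, we call the face and these segments *popular*. A curve $\ell$ *resolves* $\mathcal A$ if $\mathcal A\cup\{\ell\}$ has no popular face. The problem Nonogram 1-Resolution (N1R) asks whether a resolving curve exists. The input is a plane graph whose edges are marked with their curves. It has $n$ faces, of which $k\ge1$ are popular.

**Nonograms.** The problem comes from the curved nonograms of van de Kerkhof et al. [11], where popular faces make the rules of a puzzle harder to understand. De Nooijer, Terziadis, Weinberger, Masárová, Mchedlidze, Löffler and Rote [16] introduced N1R and proved it NP-complete. They also solved it in randomized time $2^kn^{O(1)}$, extending an algorithm of Björklund, Husfeldt and Taslaman [4]. We know of no better bound. They left open whether there is a deterministic parameterized algorithm.

**Cycles through specified vertices.** A resolving curve is a cycle of the dual graph through $k$ specified vertices. Gahlawat, Rathod and Zehavi [8] find cycles through $k$ vertices of a planar graph deterministically in time $2^{O(\sqrt k\log k)}n$, and they give a kernel of size $k\log^{O(1)}k$. This does not settle N1R, because the entry into a popular face restricts the exit. The number of possible passages is not bounded in terms of $k$, and a dynamic program that remembers them pays a factor of up to $n$ for each popular face in a separator.

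### 1.1 Results

Section 2 translates N1R to the dual graph. Section 3 reduces Planar 3-SAT to N1R with linear blow-up (Theorem 1). Section 4 contains the main result, a reduction in the other direction whose output has size $O(k)$ (Theorem 2). Together they give a linear kernel and a deterministic $2^{O(\sqrt k)}+O(n^3)$-time algorithm in polynomial space.

The main new step shows that $O(k)$ entries and exits suffice for all popular faces together. Its proof uses the curves themselves, and not just the planarity of the dual graph.

## 2 Resolving curves as cycles in the dual graph

If a curve crosses itself, some face at that crossing is popular, whatever we insert. We reject such inputs, so every curve has two sides. For the same reason, a resolving curve $\ell$ does not cross itself. It also has at most one segment in each face. Otherwise, since the face is connected, one of its parts would be incident to two segments of $\ell$.

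Consequently, $\ell$ meets only one connected component of the union of the curves and the frame. Indeed, after passing through a face to another component, it would have to return through that face. So we reject if two components contain popular segments. Otherwise we keep only the component that does. This is safe, since a resolving curve can be drawn close to that component. If the frame is discarded, we work on the sphere. All faces are now disks.

We also reject if a curve appears three times on a face. In the remaining case, the popular segments of a face come in pairs, called *curtains* in [16].

**Observation 1** ([16, Observation 1]). *A popular face is resolved if and only if $\ell$ passes through it once, avoids its popular segments, and separates the two segments of each of its curtains.*

Suppose that a face has $r$ curtains. Its $2r$ popular segments divide its other segments into $2r$ possibly empty runs. The curve $\ell$ must leave $r$ popular segments on either side, so it joins run $i$ to run $i+r$ for some $i\le r$. Whether it separates all curtains depends only on $i$. If it does, we give the segments of both runs the *label* $i$. All other segments have no label.

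Take the dual graph, with a vertex $o$ for the outside of the frame if there is a frame. Replace each popular face $t$ by a path $t^+\,t\,t^-$. The *pole* $t^+$ receives the edges of runs $1,\dots,r$ and of the popular segments following them. The pole $t^-$ receives the rest, and the *centre* $t$ has degree two. Call the resulting plane multigraph $G$.

The edges at a pole, other than the edge to its centre, are its *ports*. An edge between two poles is a port of each. The ports of a pole are linearly ordered, and their labels are nondecreasing in this order. Every face of $G$ that avoids $o$ and the centres corresponds to a crossing and is a quadrilateral with four distinct vertices.

Passing through an unpopular face between two different segments creates no popular face. Hence:

**Observation 2.** *Resolving curves correspond to the cycles of $G$ that contain all centres and use equally labelled ports at $t^+$ and $t^-$, for every popular face $t$.*

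## 3 N1R is as hard as Planar 3-SAT

A 3-CNF formula is *planar* if its variable–clause incidence graph is planar. Its *size* is the number of its variables and clauses. Like the reduction in [16], ours forces a curve along prescribed edges and offers two ways of connecting them at each vertex. All our curves are closed and local, which keeps the size linear.

### 3.1 Induced trees

We first pass to a form of the spanning tree problem in plane hypergraphs. Its relation to non-intersecting Eulerian cycles is known [1].

**Lemma 1.** *From a planar 3-CNF formula $\Phi$ of size $N$, we can construct in linear time a simple connected plane bipartite graph $H$ with $O(N)$ vertices, called* literals *and* elements*, such that:*

*(a) literals have degree at least 3, elements have degree at least 2, and no literal is a cut vertex;*

*(b) $\Phi$ is satisfiable if and only if the elements together with some set $S$ of literals induce a tree.*

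*Proof.* As in [6], we switch to clauses that demand exactly one true literal. Replace $a\vee b\vee c$ by $\{\bar a,u,v\}$, $\{v,b,w\}$, $\{w,z,\bar c\}$, with new variables $u,v,w,z$. Shorter clauses are first padded by repeating a literal. Then replace each negative occurrence $\bar x$ by a new variable $y$ and add the clause $\{x,y\}$. Both steps preserve planarity and satisfiability.

Next we draw a simple arc, the *spine*, through all variables. Walk closely around a spanning tree of the incidence graph, using dummy edges to make it connected, and touch every variable once. The spine crosses each edge at most twice, and all edges at a variable leave on one side of it.

Where the spine crosses an edge from a literal $a$, place a new variable $y$. Put the clause $\{a,y\}$ on the side of $a$, and let $\bar y$ take over the role of $a$ on the other side. Now every variable has its positive occurrences on one side of the spine and its negative occurrences on the other.

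Let $x_1,\dots,x_m$ be the variables in spine order. The elements are the clauses and new points $b_0,p_1,b_1,\dots,p_m,b_m$ along the spine. Place the literals $x_i$ and $\bar x_i$ on their sides of the spine. Join each of them to $b_{i-1},p_i,b_i$ and to the clauses containing it. Every clause has at least two literals, so (a) holds.

In a tree as in (b), $S$ contains one of $x_i,\bar x_i$ in order to reach $p_i$. It cannot contain both, since they would close a cycle. For every such $S$, the spine elements and $S$ induce a tree. Adding the clauses gives a tree exactly if each clause has one neighbour in $S$. ∎

### 3.2 Linear-size reduction

Draw the literals of $H$ as disks and thicken the rest of $H$ slightly. Outside the disks, the boundary of this figure consists of disjoint *arcs*, one for each corner at an element. Each arc joins two different disks. A literal of degree $d$ receives $2d$ arc ends.

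There are two ways to pair consecutive ends at a disk: across the edges of $H$, or across the corners between these edges. Let $S$ be the set of literals where we make the second choice. The arcs then join up to the boundary of a thin neighbourhood of the graph induced by $S$ and the elements. This boundary is a single curve if and only if that graph is a tree.

**Junctions.** For a literal of degree $d\ge3$, draw a circle $\alpha$ and cover it by a necklace of closed curves $\gamma_1,\dots,\gamma_d$. Each $\gamma_i$ crosses $\alpha$ twice. Cyclically consecutive curves cross once inside and once outside $\alpha$, and there are no other crossings.

On each side of $\alpha$ we get a ring of $2d$ faces. They alternate between quadrilaterals, which lie in one $\gamma_i$, and triangles, which lie in $\gamma_i$ and $\gamma_{i+1}$. The faces of the inner ring are the *sockets*. They surround a central $d$-gon.

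**Tubes.** Extend the $2d$ arcs disjointly into the $2d$ sockets, in cyclic order. Two arcs enter through the outermost segment of each $\gamma_i$. The first then crosses $\alpha$ and ends in a quadrilateral socket. The second crosses $\gamma_{i+1}$ and then $\alpha$, and ends in a triangular socket. Replace every arc by a thin closed curve around it, its *tube*. Each tube ends in two digons, its *tips*.

Each socket now has two segments of $\alpha$, one on either side of a tip. Each face inside a tube, other than a tip, is a quadrilateral with two opposite segments of the tube and segments of two other curves. These faces have one curtain each.

No other face is popular. Within a junction, the other faces are the tips and parts of unpopular faces that each tube traverses at most once, between different segments. A face outside all junctions and tubes corresponds to an element or to a face of $H$. It meets each tube along at most one side. By Lemma 1(a), it meets each junction in at most one gap between consecutive tubes, and no curve appears twice in a gap.

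**Theorem 1.** *From a planar 3-CNF formula of size $N$, we can construct in linear time an arrangement with $O(N)$ faces that has a resolving curve if and only if the formula is satisfiable.*

*Proof.* By Observation 1, a resolving curve runs through every tube from tip to tip. In each socket, it joins the tip to a segment of some $\gamma_i$. From a triangular socket, it can only continue into one of the two neighbouring quadrilateral sockets, and each of those accepts one such connection. So the sockets of a junction are paired in one of the two consecutive ways.

Conversely, every choice of pairings that produces a single curve resolves all popular faces. Lemma 1(b) completes the proof. ∎

## 4 Deterministic subexponential algorithm for N1R

**Theorem 2.** *Given an arrangement with $n$ faces, $k$ of them popular, we can compute deterministically in $O(n^3)$ time*

*(a) a planar 3-CNF formula of size $O(k)$ that is satisfiable if and only if the arrangement has a resolving curve, and*

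*(b) an equivalent instance of N1R with $O(k)$ faces.*

Branching on planar separators solves Planar 3-SAT of size $N$ in time $2^{O(\sqrt N)}$ and polynomial space [13]. With Theorems 1 and 2, we get:

**Corollary 1.** *N1R can be solved deterministically in time $2^{O(\sqrt k)}+O(n^3)$ and polynomial space. It can be solved in time $2^{o(\sqrt k)}n^{O(1)}$ if and only if Planar 3-SAT can be solved in time $2^{o(\sqrt N)}$.*

A 3-CNF formula of size $s$ has an equisatisfiable planar formula of size $O(s^2)$ [12]. So time $2^{O(k^{1/2-\varepsilon})}n^{O(1)}$ for N1R would give time $2^{O(s^{1-2\varepsilon})}$ for 3-SAT, contrary to the Satisfiability Hypothesis of Stearns and Hunt [18]. We do not appeal to the Exponential Time Hypothesis, whose refutation has recently been reported; see [14].

A *selection* $\sigma$ chooses a port $\sigma(s)$ at every pole $s$. It is *routable* if some cycle contains all centres and all selected ports. It is a *solution* if, in addition, $\sigma(t^+)$ and $\sigma(t^-)$ have the same label for every $t$. The heart of the proof is the following lemma.

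**Lemma 2.** *We can mark $O(k)$ ports so that, if there is a solution, there is one that uses only marked ports.*

Here is an outline. We cut $G$ into $O(k)$ pieces of bounded treewidth, each adjacent to at most two poles. If a piece does not offer many disjoint paths between two poles, its ports fall into a constant number of interchangeable classes. If it does, the curves force it to contain a long ladder, along which a selected port can be moved almost freely. In both cases a few representatives suffice.

### 4.1 Decomposing the graph into pieces

**Lemma 3.** *Given a connected plane multigraph $G$ of size $O(n)$ and a nonempty vertex set $M$, we can compute in $O(n^3)$ time an induced subgraph $G'$ and a set $Y$ of size $O(|M|)$, with $M\subseteq Y\subseteq V(G')$, such that:*

*(a) for every cycle of $G$ that meets $M$, some cycle of $G'$ has the same edges at the vertices of $M$;*

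*(b) $G'$ contains the boundary of every face of $G$ incident to $M$;*

*(c) every component of $G'-Y$ has treewidth $O(1)$, has $O(1)$ neighbours in $Y$, and has at most two neighbours in $M$.*

The proof is in Appendix A. It applies the irrelevant vertex theorem of [8] at every level of a protrusion decomposition in the style of [7, 10].

Apply Lemma 3 with $M$ consisting of the centres, the poles and $o$. By (a), a selection is routable in $G$ if and only if it is routable in $G'$. Subdivide every port with both ends in $Y$. Discard the components of $G'-Y$ with fewer than two neighbours, since no cycle through a centre enters them.

A *piece* is either a component with at least three neighbours, or the union of all components with the same two neighbours. By planarity there are $O(k)$ pieces.

The ports form $O(k)$ intervals, each entering a single piece. To see this, fix a pole $s$ and add to each piece with neighbourhood $\{s,y\}$ the vertex $y$. The pieces adjacent to $s$ become disjoint connected subsets of $G'-s$, so no two of them alternate around $s$. A sequence over $d$ symbols with no subsequence $abab$ has at most $2d-1$ constant blocks. Summing over $s$ gives the bound.

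Fix a constant $\eta$ such that $G'-Y$ has treewidth less than $\eta-1$. Then:

> $(*)$ There are no two families of $\eta$ disjoint paths in $G'-Y$ such that every path of one family meets every path of the other.

Indeed, the unions of one path from each family would form a bramble of order at least $\eta$.

### 4.2 Interchangeable ports

Let $H$ be a subgraph with a set of *roots*, such that only roots have edges outside $H$. A *pattern* specifies disjoint pairs of roots and a set of forbidden roots. A *realization* consists of vertex-disjoint paths in $H$ that join the pairs and avoid the forbidden roots.

If a cycle is not contained in $H$, its edges in $H$ realize a pattern, where we forbid all roots that these edges do not touch. Substituting any other realization of this pattern gives a cycle again. For a vertex set $U$, let $H(U)$ consist of the edges with an end in $U$, rooted at the neighbourhood $N(U)$.

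For each piece $P$ adjacent to two poles, fix a maximum family of paths between these poles with disjoint interiors in $P$. We call these paths *bridges*. A *cell* is an interval of ports at one pole, all entering the same piece, that either is a single port or contains no port of a bridge.

**Lemma 4.** *Every cell can be partitioned into $O(1)$* classes *such that replacing a selected port by a port of the same class preserves routability.*

*Proof.* Let $I$ be a cell with more than one port, at a pole $s$, entering a piece $P$.

Suppose that $P$ is adjacent to a second pole $s'$. We claim that $P$ contains fewer than $4\eta$ disjoint paths from ends of ports of $I$ to neighbours of $s'$. By Menger's theorem, we can choose one vertex on each bridge of $P$ so that every such path contains a chosen vertex. This proves the claim if $P$ has at most $2\eta$ bridges.

Otherwise, $I$ lies between two cyclically consecutive bridges of $P$. Consider the $\eta$ bridges before $I$ and the $\eta$ bridges after it. At most $2\eta$ of the paths contain a chosen vertex on one of these. Every other path reaches a more distant bridge, so it meets all $\eta$ bridges on one side. The claim follows from $(*)$.

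Hence a set $X\subseteq P$ of fewer than $4\eta$ vertices meets all such paths. If there is no second pole, put $X=\emptyset$. Let $U$ be the union of the components of $P-X$ in which ports of $I$ end. Then $H(U)$ has $O(1)$ roots, and no pole other than $s$ is a root.

Classify the ports ending in $X$ by their end vertex. Classify a port $e$ ending in $U$ by the set of patterns of $H(U)$ that have a realization in which a path starts at $s$ with $e$. There are $O(1)$ classes. Substitution exchanges two ports of a class and changes no port at another pole. ∎

### 4.3 Ladders

A *lens* is a closed disk bounded by two bridges with the same ends, with no bridge and no vertex of $Y$ in its interior. A *bundle* is a maximal sequence of bridges in which consecutive bridges bound a lens.

There are $O(k)$ bundles. Indeed, one bridge from each bundle gives a plane multigraph on $Y$ in which no two parallel edges bound an empty disk, and such a graph has at most $3|Y|$ edges.

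Consider a bundle between poles $s$ and $s'$, belonging to popular faces $t$ and $t'$, possibly equal. Its lenses contain neither $o$ nor a centre, so the faces of the original graph $G$ in them are quadrilaterals. From each such quadrilateral at $s$, take the two edges that avoid $s$. Together they form a walk, the *upper rim*. The *lower rim* is defined in the same way at $s'$.

Each occurrence of a vertex $x$ on the upper rim has a *contact* in the arrangement. This is either a segment shared by $x$ and $t$, or a crossing at which $x$ and $t$ are opposite. The one or two curves through the contact are exactly the curves that have $x$ and $t$ on different sides. The same holds for the lower rim and $t'$.

**Lemma 5.** *After omitting $O(1)$ lenses from a bundle, each remaining sequence of consecutive lenses has as its rims two disjoint paths in $G'-Y$.*

*Proof.* If some curve has $t$ and $t'$ on different sides, fix such a curve $\alpha$ and omit every lens with a contact on $\alpha$. These are $O(1)$ lenses, because $\alpha$ has at most two segments on each of $t$ and $t'$. If there is no such curve, omit nothing.

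Consider a remaining sequence. The pole $s$ is not on its upper rim. Neither is $s'$, since the curves through that contact would be exactly those separating $t'$ from $t$, and would include $\alpha$. The lower rim is symmetric. So the rims avoid $Y$, and all their vertices are unpopular faces. They lie in $G'$ by Lemma 3(b).

Suppose that a face $x$ occurs twice on the rims. The two contacts $p$ and $q$ are distinct, and we claim that the same curves pass through both. This is clear if the occurrences are on the same rim. If they are on different rims, the symmetric difference of the two sets of curves is the set of curves separating $t$ from $t'$. If this set were nonempty, it would contain $\alpha$, but neither contact lies on $\alpha$.

If there is one such curve, then $p$ and $q$ are two of its segments on $x$. This makes $x$ popular, a contradiction.

So $p$ and $q$ are crossings of the same two curves $\gamma$ and $\delta$. As $x$ has only one segment of each curve, it is a digon with corners $p$ and $q$. The face $y$ across its $\gamma$-segment lies on the quadrilateral of $p$, next to $x$ on the rim, so $y$ is unpopular too. Its $\delta$-segments at $p$ and at $q$ must therefore coincide. Thus $\delta$ is a closed curve whose only crossings are $p$ and $q$, and by symmetry so is $\gamma$. Since the arrangement is connected, it consists of these two curves and has no popular face, a contradiction. ∎

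We call the maximal remaining sequences *ladders*. There are $O(k)$ of them. The rims of a ladder lie in a single piece, since the bridges connect them.

In every second bridge of a ladder, choose a subpath that joins the two rims and is otherwise disjoint from them. These *rungs* $R_0,\dots,R_m$ appear in this order along both rims, because the interior of a bridge meets only the lenses next to it. We draw them from left to right.

Let $D[i,j]$ be the closed rectangle in the ladder bounded by $R_i$, $R_j$ and the rims. Let $D^\circ[i,j]$ be this rectangle without $R_i$ and $R_j$. The rectangle contains no vertex of $Y$. The outer sides of the rims are lined by quadrilaterals at $s$ and $s'$. So an edge that leaves the rectangle from a vertex of $D^\circ[i,j]$ is a port of $s$ at the upper rim, or a port of $s'$ at the lower rim.

A port of the ladder has *position* $i$ if it ends on its rim at or after $R_i$ and strictly before $R_{i+1}$. The ports with a given position lie in $O(1)$ lenses, so they form $O(1)$ cells.

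### 4.4 Moving a port along a ladder

Put $w=4\eta+2$. A *window* is a rectangle $D=D[i,i+w]$, and its *middle rung* is $R_{i+2\eta+1}$. Let $Z$ be a cycle of $G'$ through the centres that uses no port ending in $D$. The closures of the components of $Z\cap D^\circ$ are paths with ends on the two side rungs. We call them *strands*. A *through* strand joins the two sides, and any other strand is *returning*.

The next lemma adapts the rerouting of parallel segments in [8]. A reduction to two crossing paths in an annulus appears in [3].

**Lemma 6.** *Some cycle of $G'$ agrees with $Z$ outside $D^\circ$, has at most two through strands, and has no returning strand that meets the middle rung.*

*Proof.* Number the rungs of the window $R_0,\dots,R_w$. Among the cycles that agree with $Z$ outside $D^\circ$, take one with the fewest edges outside the rungs, and call it $Z$ again.

*Returning strands.* A strand $S$ with both ends on $R_0$ bounds a disk $\Delta\subseteq D$ together with a part of $R_0$. Suppose that $S$ meets $R_{j+1}$, where $j\ge1$. Then $R_j$ meets the interior of $\Delta$, so it contains a path through this interior with both ends on $S$. If that path were otherwise disjoint from $Z$, we could use it to shortcut $S$ and save an edge outside the rungs. Hence another strand, nested inside $\Delta$, meets $R_j$.

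If $S$ met $R_{2\eta}$, repeating this argument would give $\eta$ strands that each meet $R_1,\dots,R_\eta$. This contradicts $(*)$. By symmetry, no returning strand meets $R_{2\eta}$, $R_{2\eta+1}$ or $R_{2\eta+2}$.

*Through strands.* Suppose that $S_1,S_2,S_3$ are consecutive through strands from top to bottom, with left ends $l_i$ and right ends $r_i$. The three rungs just named contain paths $A_1,A_2,A_3$ from $S_1$ to $S_3$, ordered from left to right between these strands. Their interiors meet $S_2$ and no other part of $Z$.

Orient $Z$. Consecutive through strands have opposite directions, because a subpath of $A_2$ joins them within one side of the Jordan curve $Z$. So the rest of $Z$ pairs the six ends either as $r_1r_2,\ l_2l_3,\ r_3l_1$ or as the mirror image of this. Assume the former. Replace the three strands by the following paths:

- from $l_1$ along $S_1$ and $A_1$ to the first vertex of $S_2$ on $A_1$, and back along $S_2$ to $l_2$;
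- from $l_3$ along $S_3$, $A_2$ and $S_1$ to $r_1$;
- from $r_3$ along $S_3$ and $A_3$ to the last vertex of $S_2$ on $A_3$, and along $S_2$ to $r_2$.

These paths are internally disjoint, and they form a single cycle with the rest of $Z$. All new edges lie on rungs. The part of $S_1$ between $A_1$ and $A_2$ has been dropped, and it contains an edge outside the rungs. This contradicts the choice of $Z$. ∎

A port of a ladder with rungs $R_0,\dots,R_m$ is *deep* if its position is between $2w+2$ and $m-2w-2$.

**Lemma 7.** *Let $\sigma$ be routable, and let $\sigma(s)$ and $e$ be deep ports of $s$ in one ladder between $s$ and $s'$. Suppose that $\sigma(s')$ has no position in this ladder, or that its position differs from that of $e$ by at least 2. Then replacing $\sigma(s)$ by $e$ preserves routability.*

*Proof.* There are two disjoint windows to the left of all deep ports, and one of them does not contain the end of $\sigma(s')$. Call it $D[i,i+w]$, and choose $D[j,j+w]$ on the right in the same way. Let $R_p$ and $R_q$ be their middle rungs. Take a cycle for $\sigma$ and apply Lemma 6 to both windows.

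Erase the part of the cycle in $D^\circ[i,j+w]$, with the following exceptions:

- keep the strands that return to $R_i$ or to $R_{j+w}$;
- keep each through strand of the left window from $R_i$ until it first meets $R_p$;
- keep each through strand of the right window from $R_{j+w}$ until it first meets $R_q$.

Then replace $\sigma(s)$ by $e$.

We are left with disjoint paths that contain all centres and all ports of the new selection. They meet $D[p,q]$ exactly in their ends. There are at most two ends on $R_p$, at most two on $R_q$, the end $a$ of $e$ on the upper rim, and possibly the end $b$ of $\sigma(s')$ on the lower rim. By planarity, the paths pair these ends without crossings. It remains to close them into one cycle within $D[p,q]$.

If every pair is consecutive around the rectangle, we use the boundary arcs between successive pairs. This covers all cases with two or four ends.

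Otherwise there are six ends, in cyclic order $l_1,a,r_1,r_2,b,l_2$. The pairing consists of one opposite pair and two consecutive pairs. There are three such pairings, and any two different ones together form a single cycle.

One of them is $\{l_1l_2,\ ab,\ r_1r_2\}$. We can realize it in the rectangle by using $R_p$, $R_q$, and a path from $a$ to $b$ along the rims and $R_{p+1}$. This finishes the proof unless the outer paths have this very pairing.

In that case, we use the assumption on the positions: some rung $R$ lies strictly between $a$ and $b$. By symmetry, let $a$ be on its left. Join $l_1$ to $a$ and $b$ to $r_2$ along the boundary of the rectangle. Join $l_2$ to $r_1$ along $R_p$, the lower rim, $R$, the upper rim and $R_q$. These paths are disjoint and realize another of the three pairings. ∎

### 4.5 Proof of Lemma 2

We partition the ports into intervals called *zones*. The deep ports of one pole in one ladder form a zone. The other ports form $O(k)$ cells, since the piece changes $O(k)$ times and each bundle has $O(1)$ bridge ports that are not deep. Each of these cells is a zone. Thus there are $O(k)$ zones, and each enters a single piece.

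Partition every zone into classes by Lemma 4. In a deep zone, do this separately for the $O(1)$ cells of each position. Then there is a constant $c$ with the following *exchange property*:

> If $\sigma$ is routable and $\sigma(s)$ lies in a zone $I$, then $\sigma(s)$ can be replaced by any port of $I$ outside at most $c$ *blocked* classes. The class of $\sigma(s)$ is not blocked. The blocked classes depend only on the selected ports that enter the piece of $I$.

If $I$ is not deep, we block all other classes of $I$. If it is deep, we block the other classes at the at most three positions that Lemma 7 excludes.

Call a label of a face $t$ *critical* if it is the smallest or largest label in some zone of $t^+$ or $t^-$. There are $O(k)$ critical labels. Since labels are monotone, a label that occurs in a zone without being extreme there occurs in no other zone of that pole. This has two consequences:

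- There are $O(k)$ pairs consisting of a zone and a critical label in it.
- A noncritical label that occurs at both poles determines a pair $(I,J)$ of zones. Both zones move monotonically with the label, so there are $O(k)$ such pairs in total.

We mark ports by three rules.

1. For each zone and each critical label in it, mark ports with this label from $c+1$ different classes. If fewer classes contain the label, mark one such port in each of them.

2. For each piece $P$ adjacent to both $t^+$ and $t^-$, consider the equally labelled pairs $(e,f)$ of ports from $t^+$ and $t^-$ into $P$. The *type* of a pair is the set of patterns of $H(P)$ that have a realization using $e$ and $f$. Mark one pair of each type.

3. For each pair $(I,J)$ as above whose zones enter different pieces, join a class of $I$ to a class of $J$ if they contain equally labelled ports. Choose $O(1)$ edges of this bipartite graph so that every set of at most $2c$ classes that is avoided by some edge is avoided by a chosen edge. Mark an equally labelled pair for each chosen edge.

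The edges in Rule 3 form a representative family [15]. To find them, choose any edge, branch on deleting one of its two ends, and continue to depth $2c$. Altogether, the rules mark $O(k)$ ports.

Now let $\sigma$ be a solution. We move the two ports of a popular face $t$ to marked ports, without changing the selection elsewhere.

If their label is critical, apply the exchange property first at $t^+$ and then at $t^-$. Each time, Rule 1 provides a marked port with the same label in an unblocked class.

If both ports enter the same piece $P$, then $P$ is adjacent to no other pole. We substitute a realization that uses the marked pair of the same type from Rule 2.

In the remaining case, at most $2c$ classes of $I$ and $J$ are blocked, and the current pair avoids them. Hence so does a pair $(e,f)$ marked by Rule 3. Replace $\sigma(t^+)$ by $e$. This does not change the blocked classes of $J$, which enters another piece, so we can then replace $\sigma(t^-)$ by $f$.

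Treating the popular faces one after another proves the lemma. ∎

### 4.6 Building the formula

Return to $G$ and delete all unmarked ports. Then repeatedly delete any port whose label is missing at the other pole of its face. Here and below, we keep only the component containing the centres. If they lie in different components, or some pole has no port left, we output an unsatisfiable formula.

**Shrinking the pieces.** Apply Lemma 3 again, with $M$ consisting of the centres, the poles and all neighbours of poles. By Lemma 2, $|M|=O(k)$. Form pieces as before, without subdividing ports. There are $O(k)$ pieces, and none is adjacent to a pole or a centre.

In each $H(P)$, delete edges, delete non-root vertices, and contract edges that do not join two roots, as long as the set of realizable patterns stays the same. These operations never make a new pattern realizable. So the result is minor-minimal among rooted graphs with its set of patterns.

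Robertson and Seymour [17] proved that graphs with a fixed number of numbered roots have no infinite antichain under rooted minors. Since there are finitely many sets of patterns, each reduced piece has size $O(1)$. The algorithm does not need to know this bound.

Finally, merge parallel edges other than ports. We obtain a connected plane graph $G^*$ of size $O(k)$, with the same ports in the same order. By substitution, it has a solution if and only if $G$ does.

**Local constraints.** Connectivity in the plane can be checked locally; compare the linear reduction from planar Hamiltonicity to planar satisfiability by Barbanchon and Grandjean [2]. We use Temperley's correspondence between trees and matchings [9].

Fix an edge $e_0$ at a centre, and a vertex $r$ on a face $\varphi$ of $G^*$. The formula chooses an edge set $Z$. It also gives each edge an *owner*, which is one of its ends or one of its incident faces. It requires:

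1. $Z$ contains the edges at the centres, and every vertex has degree 0 or 2 in $Z$.
2. Every vertex and face owns exactly one edge, except that $r$ and $\varphi$ own none.
3. Every edge of $Z-e_0$ is owned by a vertex.
4. The two ports of $Z$ at each popular face have the same label.

Given the cycle $Z$ of a solution, extend $Z-e_0$ to a spanning tree. Let each vertex own its tree edge towards $r$. The remaining edges form a spanning tree of the dual, and each face owns its edge towards $\varphi$. All constraints are satisfied.

Conversely, suppose that the constraints hold and $Z$ is not a single cycle. Then some cycle $C\subseteq Z$ avoids $e_0$. Every vertex of $C$ owns an edge of $C$, so $r\notin C$. On the side of $C$ away from $r$ and $\varphi$, ownership is a bijection from the interior edges to the interior vertices and faces. But by Euler's formula, those vertices and faces outnumber the edges by one. So $Z$ is a single cycle and gives a solution.

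**Size.** Place $O(1)$ variables on every edge. Constraints 1 and 2 are checked by chains of constant-size counters around each vertex and inside each face. Together with Constraint 3, this takes $O(k)$ clauses, drawn with $O(k)$ crossings.

For Constraint 4, renumber the labels of each face consecutively. At a pole with $d$ ports, build a balanced binary tree over the ports in their order. A node spanning $h$ ports records whether the selected port is among them. If so, it also records the difference between that port's label and the first label in its span.

This difference is less than $h$. So the node needs $O(\log h)$ variables and clauses, and hence $O(\log^2h)$ crossings. The whole tree costs $\sum_j O(j^2d/2^j)=O(d)$. The two results for a face are led to its centre and compared there. This costs polylogarithmically many clauses and crossings in the number of ports of the face.

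We have drawn a 3-CNF formula of size $O(k)$ with $O(k)$ crossings. Replacing each crossing by Lichtenstein's constant-size gadget [12] gives the formula of Theorem 2(a). Part (b) follows from Theorem 1.

### 4.7 Runtime and space

The two applications of Lemma 3 take $O(n^3)$ time. The bridges and the separators of Lemma 4 are found with $O(n)$ augmenting paths in total.

Every pattern test concerns a graph of bounded treewidth with $O(1)$ roots and at most two prescribed edges. It takes $O(n)$ time by dynamic programming [5]. We need $O(n^2)$ tests for the classes, for the types in Rule 2, and for shrinking the pieces. The remaining steps fit in the same bound, so the total time is $O(n^3)$ and the space is polynomial. This completes the proof of Theorem 2. ∎

A satisfying assignment yields a cycle of $G^*$. Undoing the contractions gives a cycle of $G$ with the same ports, so the algorithm of Corollary 1 also constructs a resolving curve.

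## 5 Conclusion

Up to constant factors in the size, N1R with $k$ popular faces is equivalent to Planar 3-SAT of size $k$. Our constants are not practical, and the one obtained from well-quasi-ordering is not explicit.

The randomized algorithm of [16] also works on nonplanar graphs and finds a curve with the fewest crossings. Our method does neither, since the rerouting needs planarity and can lengthen the curve. Can a shortest resolving curve be found in time $2^{o(k)}n^{O(1)}$?

## A Proof of Lemma 3

We work on the sphere and use two known results.

**Irrelevant vertices** [8]. There is a function $g(b)=O(\log(b+1))$ with the following property. Let $T$ be a set of at most $b$ vertices in a plane graph. Suppose that $g(b)+1$ disjoint nested cycles have a vertex $v$ strictly inside the innermost cycle and all of $T$ strictly outside the outermost one. If some cycle contains $T$, then some cycle contains $T$ and avoids $v$. The statement extends to multigraphs by subdividing edges.

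**Planar grid theorem** [5, Chapter 7]. Given a planar graph of size $O(n)$ and an integer $h$, we can find in $O(n^2)$ time either a tree decomposition of width $O(h)$ or an $h\times h$ grid minor.

The algorithm is recursive. A call receives disjoint vertex sets $U$ and $B$ with $N(U)\subseteq B$ and $U\cap M=\emptyset$. Write $b=|B|$. The first call has $B=M$ and $U=V(G)\setminus M$.

**Deleting vertices.** Apply the grid theorem to the current graph on $U\cup B$, with $h$ a sufficiently large multiple of $\sqrt b\,(g(b)+1)$. A grid minor contains $b+1$ nests of $g(b)+1$ cycles, each around a vertex, whose closed disks are disjoint. One of these disks avoids $B$. Delete its central vertex $v$. Repeat until we get a tree decomposition of width $O(\sqrt b\log(b+1))$.

To verify (a), let $Z$ be a cycle through $v$ that meets $M$. Apply the irrelevant vertex theorem to the plane graph $G[U]\cup Z$ with $T=V(Z)\cap B$. In this graph all vertices outside $U$ have degree two, and each maximal subpath of $Z$ outside $U$ contains a vertex of $T$. So the new cycle has the same edges as $Z$ at all vertices outside $U$, and in particular at $M$.

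To verify (b), suppose that $v$ lies on a face of the original graph incident to $M$. The boundary of that face is connected and, by induction, still present. It lies in the closed disk of the innermost cycle. It contains $v\in U$ and a vertex outside $U$, so it contains a vertex of $B$. This contradicts the choice of the disk.

**Splitting.** If $b$ is at most a sufficiently large constant, the call is a leaf. Otherwise some bag $S$, of size at most $b^{2/3}$, gives a separation $(V_1,V_2)$ of the graph on $U\cup B$ with $V_1\cap V_2=S$ and $|(B\cap V_i)\setminus S|\le2b/3$. Recurse on
$$U_i=(U\cap V_i)\setminus S,\qquad B_i=(B\cap V_i)\cup S.$$
The new boundary sizes satisfy
$$b/3\le b_i\le 3b/4,\qquad b_1+b_2\le b\,(1+2b^{-1/3}).$$

Along each branch, $b$ decreases geometrically, so the product of the factors $1+2b^{-1/3}$ is bounded by a constant. By induction, the total size of the leaf boundaries is at most $|M|$ times the largest such product. Hence their union $Y$ has size $O(|M|)$, and there are $O(|M|)$ calls. Each component of $G'-Y$ lies in the set $U$ of a leaf. It therefore has bounded treewidth and $O(1)$ neighbours.

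**At most two neighbours in $M$.** Fix a leaf and three vertices of $B\cap M$. Consider the connected subgraphs of $G'[U]$ adjacent to all three. No three of these subgraphs are disjoint, since they would give a $K_{3,3}$ minor.

The bags meeting such a subgraph form a subtree of the tree decomposition, and no three of these subtrees are disjoint. For subtrees of a tree, the packing and covering numbers are equal. So two bags meet all these subgraphs. Add these bags to $Y$, for every triple and every leaf. This adds $O(1)$ vertices per leaf and establishes (c).

Each use of the grid theorem deletes a vertex or ends the deletion phase of a call. There are $O(n)$ uses, so the running time is $O(n^3)$. ∎
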